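# Singularities of the scalar-flat boundary Yamabe equation: sharp dimensions for umbilic boundary, and singular sets of zero capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For umbilic boundary, the critical upper bound holds at every isolated boundary singularity if and only if $n\le25$. For complete conformal metrics it holds if and only if $n\le26$. The bound was previously known for $n\le17$ (for $n\le18$ in the complete case), and counterexamples were known for $n\ge35$. We also extend the known upper bounds for curved metrics from a point to any compact boundary set of zero capacity.

## 1. Introduction

Write $z=(x,t)\in\mathbb R^N\times[0,\infty)$ and
$$N=n-1,\qquad \nu=n-2,\qquad p=n/\nu,\qquad c=\frac{\nu}{4(n-1)},\qquad n\ge3 .$$
Let $\mathcal B_r^+$ be the half-ball of radius $r$ and $\Sigma_r$ its spherical boundary. Let $g$ be a smooth metric on $\overline{\mathcal B_1^+}$, with conformal Laplacian $L_g=\Delta_g-cR_g$ and boundary operator $B_g=\partial_{\mathbf n}+\frac\nu2h_g$.

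Let $\Lambda\ni0$ be a compact subset of $\{t=0\}$ with zero Newtonian capacity in $\mathbb R^n$. We study positive solutions, smooth off $\Lambda$, of
$$L_gu=0\ \text{ in }\mathcal B_1^+,\qquad B_gu=\nu u^p\ \text{ on }\{t=0\}\setminus\Lambda. \tag{1}$$
The critical upper bound is
$$u(z)\le C\operatorname{dist}(z,\Lambda)^{-\nu/2}\quad\text{near }0. \tag{2}$$

**Known results.** On the flat half-ball, (2) is due to Caffarelli–Jin–Sire–Xiong [CJSX] for $\Lambda=\{0\}$ and to Jin–de Queiroz–Sire–Xiong [JQSX] for sets of zero capacity. For curved metrics the known results concern $\Lambda=\{0\}$.

- Liao–Ma [LM] proved (2) for $n=3,4$.
- Liao [L1] proved it for $n\le17$, for $n=18$ when $u^{4/\nu}g$ is complete, for Euclidean domains with $n\le22$, and at nonumbilic points. Using [JLX], the same paper shows that (2) implies removability or Fowler asymptotics.
- Liao [L2] showed that these three dimension ranges are sharp, and gave counterexamples with totally geodesic boundary for $n\ge35$.

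Thus for umbilic boundary the dimensions $18\le n\le34$ were open. For comparison, the interior problem has threshold $29$ [HJWXZ], and global compactness with umbilic boundary holds exactly for $n\le21$ [GKMW].

**Theorem 1.** *Estimate (2) holds in each of the following cases.*

- *(a) The boundary is umbilic near $0$, and either $n\le25$, or $n=26$ and $u(z)\to\infty$ as $z\to0$.*
- *(b) Either $n\le17$, or $n=18$ and $u(z)\to\infty$ as $z\to0$.*
- *(c) The metric $g$ is flat, the boundary is arbitrary, and $n\le22$.*
- *(d) The dimension is arbitrary, and one of $\mathring{\mathrm{II}}$, $\nabla\mathring{\mathrm{II}}$, $\mathrm{Weyl}_g$ is nonzero at $0$. For umbilic boundary, $\nabla\mathrm{Weyl}_g(0)\neq0$ also suffices.*

When $\Lambda=\{0\}$, completeness of $u^{4/\nu}g$ at $0$ implies $u\to\infty$ [L1, Proposition B.2]. By [L1, Theorem 1.2], in all four cases an isolated singularity is removable, or $u=U_{\rm Fowler}(1+O(|z|^\beta))$ for some $\beta>0$. Cases (b) and (c) with $\Lambda=\{0\}$ recover [L1, Theorem 1.1].

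**Theorem 2.** *For every $n\ge26$ there are a smooth metric with totally geodesic boundary and a positive solution of (1), with $\Lambda=\{0\}$, for which (2) fails. For $n\ge27$ one can also arrange $u\ge c_0|z|^{-\nu/2}$, so that $u^{4/\nu}g$ is complete at $0$.*

So both ranges in (a) are sharp.

Section 3 reduces (2) to the sign of a quadratic form. It combines the use of convexity from [HJWXZ, L1] with a projected exact solution, a device also used in [GKMW]. Sections 4–6 determine the sign, using a Gaussian formula for the form and slice-by-slice bounds for its nonlocal part. Section 7 follows the successive insertion scheme of [HJWXZ, L2]. The two numerical tables evaluate explicit rational expressions, which are given in full.

## 2. Quoted facts

Put $r=|x|$, $\tau=1+t$, $D=r^2+\tau^2$ and $U=D^{-\nu/2}$. Let $U_{\lambda,\xi}$ be the dilates and translates of $U$, and let $Z_0,\dots,Z_N$ be their derivatives in $(\lambda,\xi)$ at $(1,0)$. The energy is
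$$J_g(v)=\frac12\int(|\nabla v|_g^2+cR_gv^2)+\frac\nu4\int_\partial h_gv^2-\frac{\nu}{p+1}\int_\partial v_+^{p+1}.$$
A *tensor* is a symmetric $2$-tensor with only tangential components. Set $k=\lfloor\nu/4\rfloor$. We use the following facts from [L1, §2 and Appendix B.3].

**(F1)** The form $Q=J_\delta''(U)$ on $\mathcal D^{1,2}(\mathbb R^n_+)$ has kernel $\operatorname{span}\{Z_\alpha\}$ and is invertible on a complement. The Cayley transform turns it into a multiple of $\int|\nabla v|^2-\int_\partial v^2$ on the unit ball. Moreover $Q(\phi)\ge\frac2{n+2}\|\nabla\phi\|_2^2$ for $\phi\perp U,Z_\alpha$.

**(F2)** For a compactly supported tensor $h$, the expansion of $J_{\exp(sh)}(U_{\lambda,\xi})$ has no term linear in $s$. For trace-free $h$, its quadratic coefficient $J_2$ at $U$ and the linear correction $\psi_h$ satisfy, after rearrangement,
$$-\frac8cJ_2(h)=\int D^{-\nu}\Big(|\partial h|^2-2|D^{\nu}\operatorname{div}(D^{-\nu}h)|^2-8\nu\frac{|hx|^2}{D^2}\Big),$$
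$$Q(\psi_h,\cdot)=F_h:=-cD^{n/2}\partial_i\partial_j(D^{1-n}h_{ij}).$$
The reduced energy $\mathcal C=J_2-\frac12Q(\psi_h)$ extends to polynomial tensors of degree less than $\nu/2$. At $U_{\lambda,\xi}$ it equals $\mathcal C(h(\xi+\lambda\,\cdot))$.

**(F3)** The form $E=-8\mathcal C/c$ is nonnegative. It vanishes on a homogeneous tensor exactly when that tensor is *trivial*, meaning $\mathcal L_X\delta+f\delta$ with $X$ tangent to the boundary. Modulo trivial tensors, each homogeneous tensor has a unique *normalized* representative, satisfying $\operatorname{tr}h=0$ and $h(x,0)x=0$.

Let $V_d$ be the space of normalized tensors of degree at most $d$. Let $V_d^u$ be its subspace where $\partial_th|_{t=0}=0$. With $\Theta=z\cdot\nabla$, put
$$\mathcal Q(h)=2E(h,\Theta h),\qquad \Phi(h)=\nabla_{(\lambda,\xi)}\mathcal C=-\frac c8\big(\mathcal Q(h),\,2E(h,\partial_1h),\dots,2E(h,\partial_Nh)\big).$$

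**(F4)** For $n\ge5$ there are conformal Fermi coordinates, depending continuously on the centre, in which the degree-$k$ Taylor polynomial of $\log g$ lies in $V_k$. The mean curvature vanishes to high order, so this polynomial lies in $V_k^u$ when the boundary is umbilic. If $k=0$, we use ordinary Fermi coordinates.

**(F5)** $\mathcal Q$ is positive definite on $V_k$ for $n\le17$ and on $V_3$ for $n=18$. For $18\le n\le22$ it is positive on every nontrivial tensor $-2t\nabla^2f(x)$ of degree at most $k$.

**(F6)** Local $H^1$ convergence of solutions to a smooth solution implies local uniform convergence.

## 3. Reduction to the sign of $\mathcal Q$

Fix smooth boundary densities $\ell=(\ell_\alpha)$, supported in the unit disc, with $\ell_\alpha(Z_\beta)=\delta_{\alpha\beta}$. Normalize $\psi_h$ by $\ell(\psi_h)=0$. Put
$$\|h\|_s=\sup\sum_{i\le2}(1+|z|)^{i-s}|\partial^ih|,\qquad \sigma=\frac\nu4+\frac18 .$$
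Then $k<\sigma\le k+1$ and $\sigma<\nu/2$. We suppress sequence indices.

**Lemma 3.** *There is $\delta_0>0$ with the following property. Let $h$ be a sequence of compactly supported tensors with $\|h\|_0\le\delta_0$, and put $g=e^h$. Suppose that $\mu\to0$ and $\|h/\mu-H\|_\sigma\to0$, where $H$ is a trace-free polynomial of degree at most $k$.*

1. *There are $W=U+\phi$ and $\mathbf c\in\mathbb R^n$ with $J_g'(W)=\mathbf c\cdot\ell$, $\ell(\phi)=0$ and $\phi/\mu\to\psi_H$ in $\mathcal D^{1,2}$.*
2. *Whenever $\phi/\mu\to\psi_H$ in $\mathcal D^{1,2}$, we have $J_g'(U+\phi)[Z_\alpha]=\mu^2\Phi_\alpha(H)+o(\mu^2)$.*

*Proof.* By the Hardy inequalities, $J_g''(U)-Q$ has norm $O(\delta_0)$ and tends to zero strongly. Since $2\sigma<\nu$, dominated convergence gives $J_g'(U)/\mu\to-F_H$. Part 1 follows from (F1) and the contraction principle.

For part 2, write $J_g'(U+\phi)[Z_\alpha]$ as
$$\partial_\alpha J_g(U_{\lambda,\xi})+(J_g''(U)-Q)(\phi,Z_\alpha)-\nu\int_\partial\big((U+\phi)_+^p-U^p-pU^{p-1}\phi\big)Z_\alpha .$$
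The first term has no part linear in $h$, by (F2). The last integrand is $O(U^{p-1}\phi^2+|\phi|^{p+1})$. After division by $\mu^2$, dominated convergence shows that the three terms tend to the parameter derivatives of
$$J_2(H),\qquad -\int F_H\psi,\qquad \tfrac12Q(\psi),$$
with $\psi=\psi_H$ held fixed. The sum of these expressions is stationary in $\psi$, with critical value $\mathcal C(H)$. So the limit is $\Phi_\alpha(H)$. ∎

**Proposition 4.** *If (2) fails in every neighbourhood of $0$, there is a nonzero $H\in V_k$ with $\mathcal Q(H)\le0$. It is a limit of multiples of $\sum_{d\le k}\varepsilon_j^dH_d(x_j)$, where $x_j\to0$, $\varepsilon_j\to0$, and $H_d(x_j)$ are the Taylor terms in (F4). If $\nu=4k$ and $u\to\infty$ at $0$, then $H\in V_{k-1}$.*

*Proof.* **Step 1: the singular set.** Zero capacity gives cutoffs $\zeta_i\to1$ that vanish near $\Lambda$ and satisfy $\int|\nabla\zeta_i|^2\to0$. We multiply test functions by $\zeta_i^2$. Then $\Lambda$ can be ignored in the minimum principle, and in Caccioppoli estimates for bounded negative parts.

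For small $t$, compare $u$ with the solution of the linear mixed problem on $\mathcal B^+_{4t}(x)\setminus\mathcal B_{t/2}(x,t)$ that equals $1$ on the inner sphere and $0$ on the outer one. With the interior Harnack inequality, this gives
$$u\ge c_0\,u(x,t)\quad\text{on }\mathcal B^+_{2t}(x)\setminus\Lambda. \tag{3}$$
In particular $\liminf_{z\to0}u>0$.

Testing (1) with $\zeta^2\zeta_i^2/u$ gives $\int_\partial u^{p-1}\zeta^2\le C\int|\nabla\zeta|^2$. Hence (3) implies $u(x,t)\le Ct^{-\nu/2}$. This proves (2) where $t\ge\frac14\operatorname{dist}(z,\Lambda)$. Elsewhere, the boundary Harnack inequality reduces (2) to its restriction to $t=0$.

**Step 2: blow-up.** The usual point selection and the Liouville theorem of [LZ] give $x_j\to0$ and $\varepsilon_j=o(\operatorname{dist}(x_j,\Lambda))$ as in [L1, §2.1]. In the coordinates (F4), the rescalings $v=\varepsilon^{\nu/2}u(\varepsilon\,\cdot)$ converge locally smoothly to $U$. By Brouwer's theorem, we may move the centre by $o(\varepsilon)$ and change the scale by a factor $1+o(1)$ so that $\ell(v-U)=0$.

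Put $H_\varepsilon=\sum_{d\le k}\varepsilon^dH_d(x_j)$ and $\mu^2=|H_\varepsilon|^2+\varepsilon^{\nu/2}$. Along a subsequence,
$$H_\varepsilon/\mu\to H,\qquad \varepsilon^{\nu/2}/\mu^2\to e_0,\qquad |H|^2+e_0=1 .$$
We claim that, with $c_n>0$ depending only on $n$,
$$\mathcal Q(H)\le-c_n\,m_0\,e_0\qquad\text{whenever }0<m_0<\liminf_{z\to0}u. \tag{4}$$
This gives $H\ne0$ and $\mathcal Q(H)\le0$. If $u\to\infty$, it also gives $e_0=0$. When $\nu=4k$, the degree-$k$ part of $H$ is $O(\sqrt{e_0})$. So (4) implies the proposition.

**Step 3: comparison.** Let $b>0$ solve $L_gb=0$, $B_gb=0$ near $0$, with $b(0)=1$. Choose $\delta$ so small that $u\ge m_0b$ on the charts of radius $2\delta$. After rescaling, $v\ge m_0\varepsilon^{\nu/2}b_\varepsilon$, where $b_\varepsilon\asymp1$ and $b_\varepsilon\to1$ locally.

Cut off $\log g$ between the radii $\delta$ and $2\delta$, and rescale. The resulting tensor satisfies $\|h\|_0\le C\delta$ and $\|h-H_\varepsilon\|_\sigma=O(\varepsilon^\sigma)=o(\mu)$. Lemma 3 gives $W$ and $\mathbf c$, with $\mathbf c/\mu^2\to\Phi(H)$. By (F6), $W\to U$ locally uniformly. Applied at scale $\delta/\varepsilon$, (F6) also gives $W=o(\varepsilon^{\nu/2})$ on $\Sigma_{\delta/\varepsilon}$.

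Put $w=v-W$ and $\tilde w=w-\frac12m_0\varepsilon^{\nu/2}b_\varepsilon$. Then $L_g\tilde w=0$, and $\tilde w\ge0$ on $\Sigma_{\delta/\varepsilon}$. Outside the unit disc, convexity gives
$$B_g\tilde w=\nu(v^p-W_+^p)\ge nW_+^{p-1}w\ge nW_+^{p-1}\tilde w .$$
Fix $r_*$ so large that $W$ is small in $L^{p+1}(\{t=0,\ r>r_*\})$. Set
$$M=\mu^2+\sup_{\mathcal B^+_{2r_*}}|w|.$$
Test with $\tilde w_-\zeta^2$, where $\zeta=0$ on $\mathcal B^+_{r_*}$ and $\zeta=1$ outside $\mathcal B^+_{2r_*}$. The trace inequality absorbs the potential, and we obtain
$$\|\nabla(\zeta\tilde w_-)\|_2\le CM. \tag{5}$$

**Step 4: the limit.** The function $w/M$ solves a linear Robin problem with locally bounded coefficients and data. By (5) it is locally bounded below, so by Harnack's inequality it is locally bounded. Pass to limits
$$w/M\to w_\infty,\qquad \mathbf c/M\to\hat{\mathbf c},\qquad m_0\varepsilon^{\nu/2}/M\to\hat m .$$
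Then $w_\infty$ is harmonic, and
$$(\partial_{\mathbf n}-nU^{p-1})w_\infty=-\hat{\mathbf c}\cdot\ell,\qquad \ell(w_\infty)=0,\qquad (w_\infty-\hat m/2)_-\in\mathcal D^{1,2}.$$

On the ball, $w_\infty/U$ solves the homogeneous Robin problem in a punctured neighbourhood of the image of infinity. Its negative part is an $H^1$ subsolution, and hence is bounded. By the Bôcher–Serrin theorem [Se], applied after reflection, it is a multiple of the Green function plus a regular solution. Thus $w_\infty$ has a limit $\beta$ at infinity, and necessarily $\beta\ge\hat m/2$.

Since $Z_0\sim\frac\nu2|z|^{-\nu}$, Green's identity gives
$$\hat c_0=\tfrac12\nu^2|\Sigma_1|\,\beta .$$
Suppose $\mu^2/M\to0$. Then $\hat{\mathbf c}=0$ and $\beta=0$, so $w_\infty\in\ker Q\cap\ker\ell=\{0\}$. This contradicts the definition of $M$. Hence $M\asymp\mu^2$, and the last identity gives (4). ∎

## 4. A formula for $E$

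In Sections 4–7 all polynomial tensors are trace-free. Two integrations by parts in (F2) cancel the term $|hx|^2$ and give $E=E_t+E_x+R$, where
$$E_t=\int D^{-\nu}|\partial_th|^2,\qquad R=\frac4cQ(\psi_h),$$
$$E_x=\int D^{-\nu}\Big(|\nabla_xh|^2-2\partial_lh_{ij}\partial_jh_{il}-\frac{4\nu}D|h|^2\Big).$$
Let $E_0=E_t+E_x$. Define $\mathcal Q_0,\mathcal Q_t,\mathcal Q_x$ from these forms as $\mathcal Q$ is defined from $E$. For every $\kappa>0$,
$$\mathcal Q(h)=\mathcal Q_0(h)+\frac1{2\kappa}\big[R((\Theta+\kappa)h)-R((\Theta-\kappa)h)\big]. \tag{6}$$

### The local part

Let $\mathbb E$ be the standard Gaussian expectation in $x$, and put $\varpi_j=\prod_{i=1}^j(\nu-2i)$. In Sections 4–6 we multiply Lebesgue measure by a constant. For $P(x)$ homogeneous of degree $2j$, the beta integral and the duplication formula then give
$$\int\frac{t^aP}{D^{\nu}}=a!\,\Gamma(\nu-2-a-2j)\,\varpi_j\,\mathbb EP,\qquad \int\frac{t^aP}{D^{\nu+1}}=\frac{a!\,\Gamma(\nu-a-2j)\,\varpi_j\,\mathbb EP}{2\nu(\nu-2j)}. \tag{7}$$

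Consider $t^aH(x)/a!$ and $t^bK(x)/b!$, of total degrees $d$ and $d'$, with $\deg H+\deg K=2j$. Their pairings are
$$E_t=\Gamma(\nu-d-d')\,\varpi_j\,\mathsf B\,\mathbb E(H:K),\qquad E_x=\Gamma(\nu-d-d')\,\varpi_j\,\frac{\mathsf C}{\nu-2j}\,\mathcal G(H,K). \tag{8}$$
Here $\mathsf B=\binom{a+b-2}{a-1}$, which is zero if $ab=0$, and $\mathsf C=\binom{a+b}a$. The form $\mathcal G$ is
$$\mathcal G(H,K)=\mathbb E\big(\nabla H:\nabla K-2\partial_lH_{ij}\partial_jK_{il}-2H:K\big).$$

All these forms are $O(N)$-invariant. Write $[m]$ for the representation on harmonic polynomials of degree $m$, and call these types *scalar*.

Different Hermite degrees are $\mathcal G$-orthogonal. Identify a tensor of Hermite degree $l$ with its leading polynomial. The Gaussian norm becomes the Fischer norm, for which $x_i$ is adjoint to $\partial_i$. Then
$$\mathcal G(H)=l\|H\|^2-2\|Hx\|^2 .$$
Symmetric tensors split orthogonally into Hessians, tensors $\mathcal L_X\delta$ with $x\cdot X=0$, and tensors with $Hx=0$. On these summands $\mathcal G/\|H\|^2$ equals $-(l+2)$, $0$ and $l$. Therefore $\mathcal G(H)\ge-\|P\|^2/(l+1)$, where $P=x^THx$.

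For nonscalar types $P=0$. For type $[m]$, use $\|P\|^2=\langle H,(\nabla^2P)^\circ\rangle$ and $\|\Delta P\|^2\ge(l+2-m)N\|P\|^2$. We obtain
$$\mathcal G\ge0\ \text{ on nonscalar types},\qquad \mathcal G(H)\ge-\Big(l+2-\frac{l+2-m}{l+1}\Big)\|H\|^2\ \text{ on }[m]. \tag{9}$$

### The nonlocal part

For $\phi=D^{-n/2}\eta$, we have
$$Q(\phi)=\int D^{-n}\eta_t^2+\int D^{-n-1}\eta\,\mathcal L\eta,\qquad \int F_h\phi=-c\int D^{1-n}\,h:\nabla_x^2\eta, \tag{10}$$
where $\mathcal L=-D\Delta_x+2n(x\cdot\nabla_x-1)$. Taking $\eta=D$ gives $\int F_hU=0$, so $R\ge0$ by (F1). On nonscalar types $F_h=0$ and $R=0$.

On type $[m]$ with $m\ge1$, the operator $\mathcal L$ satisfies $\mathcal L\ge2n(m-1)\ge0$ on every slice $t=\mathrm{const}$. Dropping $\eta_t^2$ gives
$$R(h)\le R_+(h):=\frac4c\int D^{-n-1}f_h\,\mathcal L^{-1}f_h,\qquad f_h=D^{n/2+1}F_h .$$

Suppose $H=\mathcal L_X\delta$, where $X(x)$ is tangential and divergence-free. This includes constant tensors, linear tensors and Hessians of harmonic polynomials. Then $f_H=\mathcal L(-\nu\,x\cdot X)$. For any tensor $h'$, one integration by parts gives
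$$R_+(t^aH,h')=4\nu\int t^aD^{1-n}\,h':\nabla_x^2(x\cdot X)=-E_x(t^aH,h'). \tag{11}$$
In particular $E(t^aH)\le E_t(t^aH)$ for the tensors just listed.

Type $[0]$ needs a separate bound. Take $h=t^2(x\otimes x-r^2I/N)$. By (F1) and the Hardy inequality $\int|\nabla\phi|^2\ge\frac{\nu^2}4\int\phi^2/D$,
$$Q(\psi_h)\le\frac{2(n+2)}{\nu^2}\int DF_h^2 .$$
The coefficient of $t^2r^4$ in $f_h$ is $-c\nu(n-3)$. So (10) gives $\int DF_h^2=8c^2\nu(n-3)\int D^{1-n}|h|^2$. For $n\ge22$ we conclude that
$$R(h)\le18\nu\int D^{1-n}|h|^2. \tag{12}$$
Also $E_x(h)<0$, because $\mathcal G=(-2+4/N)\|\cdot\|^2$ on this tensor.

## 5. Positivity, and the proof of Theorem 1

**Proposition 5.** *$\mathcal Q$ is positive definite on $V_4^u$ for $18\le n\le21$, and on $V_5^u$ for $22\le n\le26$.*

*Proof.* Write $h=\sum t^aH_{a,l}(x)/a!$, with $\deg H_{a,l}=l$ and $a\ne1$. We treat each isotypic component separately. A type occurring in only one total degree is handled by (F3).

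The scalar types among trace-free tensors with harmonic entries of degree $l\ge2$ are $[l+2]$, $[l]$ and $[l-2]$, once each. For $l=1$ they are $[3]$ and $[1]$. For $l=0$ there is only $[2]$.

The terms with $a=0$ have $l\ge2$, and $H_{0,2}$ has the Weyl type $[2,2]$. A term with $a=0$ of type $[m]$ is an extension of the trace-free spherical Hessian of a harmonic $Y$, so $m\ge2$ and $l\ge m+2$. This leaves one copy of $[2]$ with $l=4$ and one copy of $[3]$ with $l=5$.

**Step 1: scalar terms with $a=0$.** Replace these two copies by
$$T_Y=r^{N+2m+2}\,\nabla^2(r^{2-N-2m}Y),\qquad m=2,3 .$$
It suffices to prove positivity on the modified space. Indeed, normalization maps it linearly into $V_k^u$ and preserves $\mathcal Q$. Positivity makes this map injective, and the dimensions agree. (Here $k$ is replaced by $5$ when $n=26$.)

The tensor $T_Y$ has harmonic entries of degree $m+2$, and
$$\|T_Yx\|^2=\frac{2(N+m-1)}{N+2m}\|T_Y\|^2 .$$
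Hence $\mathcal G(T_Y)>0$. The other tensors of type $[m]$ have $l\le m$, so $T_Y$ is $\mathcal Q_0$-orthogonal to them. Below we use (6) with $\kappa=m+2$ and discard the nonnegative term $R((\Theta+\kappa)h)$. Since $(\Theta-\kappa)T_Y=0$, the tensor $T_Y$ splits off with a positive contribution.

**Step 2: two consecutive degrees.** Let $h=h_d+h_{d+1}$ be a combination of $t^aH$ and $t^{a+1}H$, where $a\in\{1,2\}$ and $H$ has harmonic entries of degree $l$. Then
$$2(d+1)\mathcal Q(h)=E((\Theta+d+1)h)-E(h_d).$$
The $2\times2$ binomial matrices satisfy $\mathsf C\le\frac{10}3\mathsf B$ and $\mathsf B\ge\operatorname{diag}(\frac12,0)$. The matrix $\Gamma(\nu-d-d')$ is positive semidefinite. By the Schur product theorem and (8), (9), (11), (12), it suffices that
$$\tfrac12(2d+1)^2\Big(\nu-2l-\tfrac{10}3(l+2)\Big)>2(\nu-2l)+54\cdot\mathbf 1_{\text{type }[0]} .$$
This holds for $(l,d)=(0,1),(0,2),(1,3)$ when $n\ge18$, and for $(l,d)=(2,4)$ when $n\ge22$. It settles types $[0]$ and $[4]$. It also settles $[1]$ and $[3]$ in $V_4^u$.

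**Step 3: the remaining scalar types.** By (6),
$$\mathcal Q(h)\ge\mathcal Q_0(h)-\frac1{2\kappa}R_+((\Theta-\kappa)h).$$
The right side has matrix entries of the form
$$\Gamma(\nu-d-d')\Big[(d+d')(\alpha\mathsf B-\beta\mathsf C)-\frac{(d-\kappa)(d'-\kappa)}{2\kappa}\,\beta'\,\mathsf C\Big]. \tag{13}$$

*Types $[1]$ and $[3]$, with $\kappa=5$.* Let $T$ be the linear tensor of the given type, with $\|T\|=1$, and let $\gamma=-\mathcal G(T)\in[0,3]$. The Hermite-degree-three part of $H_{2,3}$ splits off. It contributes positively by (9), since $2(\nu-6)>6\cdot\frac92$.

Four coordinates remain. The first three are the coefficients of $t^aT/a!$ for $a=2,3,4$. The fourth is the coefficient of $T/(\nu-2)$ in the Hermite expansion of $H_{2,3}$. For these, $\beta'=\beta$ and
$$(\alpha,\beta)=(\nu-2,\gamma),\qquad(\nu-4,\gamma),\qquad\tfrac{\nu-4}{\nu-2}(\nu-6,\gamma),$$
according as the fourth coordinate occurs zero, one or two times. The matrix is affine in $\gamma$, so it suffices to check $\gamma=0$ and $\gamma=3$.

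*Type $[2]$, with $\kappa=4$.* Let $A$ be constant with $|A|=1$. Put $q_A=x^TAx$ and
$$L=Ax\otimes x+x\otimes Ax-\tfrac2Nq_AI-\tfrac2Nr^2A .$$
The tensor $L$ has harmonic entries, with
$$\|L\|^2=\frac{2(N+4)(N-2)}N,\qquad Lx=\frac{N-2}N(r^2Ax+q_Ax).$$
Put $P_1=(n-3)r^2-(n+3)\tau^2$. Then $\mathcal Lq_A=2nq_A$ and $\mathcal L(q_AP_1)=(4n-6)q_AP_1$. The sources are
$$f_A=-n\nu q_A,\qquad f_{r^2A}=-\frac{\nu q_A}{n-3}\big(\nu P_1+nN\tau^2\big),\qquad f_L=-\nu\frac{N-2}Nq_AP_1 .$$
Use the tensors
$$A_0=A,\qquad A_1=\frac{r^2A}{N(\nu-2)},\qquad A_2=\frac{L}{(N+4)(\nu-2)},$$
and abbreviate $\vartheta=\frac1{N^2(\nu-2)}$, $\xi=\frac{N-2}{N+4}$, $\delta_1=\frac{4(N-2)}{2N-1}$. The formulas above give the following coefficients in (13).

| pair | $\alpha$ | $\beta$ | $\beta'-\beta$ |
|---|---|---|---|
| $A_0,A_0$ | $1$ | $2/\nu$ | $0$ |
| $A_0,A_1$ | $1$ | $2/(\nu-2)$ | $0$ |
| $A_0,A_2$ | $0$ | $0$ | $0$ |
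| $A_1,A_1$ | $\vartheta N(N+2)(\nu-4)$ | $\vartheta(2N^2+8)$ | $\vartheta\delta_1$ |
| $A_1,A_2$ | $0$ | $4\vartheta(N-2)$ | $-\vartheta\delta_1$ |
| $A_2,A_2$ | $2\vartheta\xi N(\nu-4)$ | $4\vartheta\xi(N-4)$ | $\vartheta\delta_1$ |

Order the basis as
$$t^2A_2,\ t^3A_2,\ t^2A_0,\ t^3A_0,\ t^4A_0,\ t^5A_0,\ t^2A_1,\ t^3A_1,$$
omitting degree five for $n\le21$.

Table 1 records Gaussian elimination for all these matrices. Each entry is $1000\times(\text{pivot})/(\text{original diagonal entry})$, with error less than $1$. This ratio does not depend on the scaling of the basis. We omit the first pivot, and the third pivot for type $[2]$, since these equal their positive diagonal entries.

**Table 1.**

| $n$ | type $[2]$ | $\gamma=0$ | $\gamma=3$ |
|---|---|---|---|
| 18 | –, 324, 134, –, 110, – | | |
| 19 | –, 315, 125, –, 108, – | | |
| 20 | –, 307, 118, –, 102, – | | |
| 21 | –, 301, 112, –, 95, – | | |
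| 22 | 339, 295, 107, 48, 83, 31 | 293, 113, 98 | 364, 142, 5 |
| 23 | 331, 290, 103, 44, 75, 24 | 289, 108, 88 | 353, 134, 12 |
| 24 | 325, 286, 99, 41, 67, 17 | 285, 104, 79 | 343, 127, 14 |
| 25 | 319, 282, 96, 39, 59, 10 | 282, 100, 71 | 335, 122, 14 |
| 26 | 314, 279, 93, 37, 51, 3 | 279, 97, 64 | 328, 117, 12 |

All diagonal entries and all pivots are positive. This settles the scalar types.

**Step 4: nonscalar types.** Here $\mathcal Q=\mathcal Q_t+\mathcal Q_x$. By the argument of Step 2 and the column $\gamma=0$, we have $\mathcal Q_t>0$ unless $\partial_th=0$.

By (8), $\mathcal Q_x$ is the Schur product of the nonnegative form $\mathcal G$ with the scalar matrix $(d+d')\Gamma(\nu-d-d')\varpi_{j-1}\mathsf C$. Nonscalar linear tensors are $\mathcal G$-null. Apart from the Weyl type, the remaining indices $(a,l)$ are $(0,3),(0,5),(2,3)$ and $(0,4),(2,2),(3,2)$.

In $V_4^u$ each list contains a single total degree, and there is nothing more to check. For $20\le\nu\le24$, diagonal rescaling turns the two scalar matrices into
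$$\begin{pmatrix}6\frac{(\nu-7)(\nu-8)}{(\nu-9)(\nu-10)}&8&8\\8&10\frac{\nu-8}{\nu-6}&10\\8&10&60\end{pmatrix},\qquad\begin{pmatrix}8\frac{\nu-6}{\nu-4}&8&9\\8&48&90\\9&90&200\frac{\nu-9}{\nu-10}\end{pmatrix}.$$
They remain positive definite when the four variable entries are lowered to $7.77$, $8.57$, $7$ and $200$. So $\mathcal Q\ge0$. Equality forces $\partial_th=0$ and $E(H_{0,l})=0$, and then $h=0$ by (F3).

For the Weyl type, let $\mathsf W$ be the quadratic tensor. Use the basis $\mathsf W$, $r^2\mathsf W/((N+4)(\nu-4))$, $t^2\mathsf W/2$, $t^3\mathsf W/6$. Put
$$q_s=s\Gamma(\nu-s),\qquad a_{dd'}=\frac{q_4\,q_{d+d'}}{q_{d+2}\,q_{d'+2}},\qquad\varsigma=\frac{(\nu-6)(\nu+9)}{(\nu-4)(\nu+5)}.$$
Eliminate the first coordinate and rescale. With $y=y_2+y_3$, the form $\mathcal Q_x$ becomes
$$(a_{44}-1)y^2+2(a_{45}-1)yy_4+(20a_{55}-1)y_4^2+(\varsigma-1)a_{44}y_2^2+5a_{44}y_3^2+18a_{45}y_3y_4 .$$
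Throughout our range $a_{44}>1.11$ and $\varsigma>0.99$. This gives positivity when $y_4=0$.

For $20\le\nu\le24$ we also have $\varsigma>1$, $1<a_{45}<1.37$, $a_{55}>1.4$ and $a_{45}^2\le\frac{81}{80}a_{44}a_{55}$. The last two terms are therefore at least $-16.5\,a_{55}y_4^2$. The whole form is at least $0.11y^2-0.74|yy_4|+3.9y_4^2$, which is positive when $y_4\ne0$. ∎

**Proof of Theorem 1.** Suppose (2) fails, and take $H$ from Proposition 4.

In case (a), $H\in V_k^u$, and $H\in V_5^u$ if $n=26$. This contradicts Proposition 5, or (F5) if $n\le17$. Case (b) contradicts (F5).

In case (c) we may assume $n\ge18$. The linearized Weyl tensor of $H$ vanishes, so $H=\mathcal L_X\delta+f\delta$ with $X$ polynomial. Modulo trivial tensors, $H$ equals $-2t\nabla^2X_n(x,0)$. This contradicts (F5).

In case (d) we may again assume $n\ge18$. Some $H_d(0)$ is nonzero with $d\le2$, or with $d\le3$ in the umbilic case. Then $\mu\ge c_0\varepsilon^d$, so $H\in V_2$ or $H\in V_3^u$. In these spaces only type $[2]$ occurs in two degrees, and Step 2 above gives $\mathcal Q(H)>0$. ∎

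## 6. Negative directions

**Proposition 6.** *For each $n\ge26$ there is a trace-free tensor $H$ of degree six, even in $x$, with $\partial_tH|_{t=0}=0$ and $\mathcal Q(H)<0$. For $n=26$ it can be chosen independent of $x_1$.*

*Proof.* Let $x''$ denote the last $N'$ tangential variables, and put $\rho=|x''|^2$.

**Dimensions $n\ge30$.** Take $N'=29$ and a quadratic Weyl-type tensor $\mathsf W(x'')$, as in [Br, Al]. Let $h=(30-20\rho+3\rho^2)\mathsf W$. Here $R=0$. By (8), with $j=i+i'$, the pairing $\mathcal Q(\rho^i\mathsf W,\rho^{i'}\mathsf W)$ is a fixed positive multiple of
$$K_j^{(n)}\,\big(29+2(1+i)(1+i')\big)\prod_{l<j}(31+2l),\qquad K_j^{(n)}=\frac{2+j}{(n-6-2j)\prod_{l<j}(n-7-2l)} .$$
All products start at $l=0$. For $n=30$, summing over $j$ shows that $\mathcal Q(h)$ is a positive multiple of
$$75-234.7826+288.3230-172.0061+43.4516\approx-0.014<0 .$$

Now let $n>30$. As a sequence in $j\le4$, the ratio $K_j^{(30)}/K_j^{(n)}$ is a positive multiple of
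$$\Big(1+\frac{n-30}{24-2j}\Big)\frac{\Gamma(\frac{25}2-j)}{\Gamma(\frac{n-5}2-j)} .$$
Both factors are moment sequences of positive measures on $(0,\infty)$. So the negative value at $n=30$ is a positive average of the values $\mathcal Q(h(\lambda\,\cdot))$ in dimension $n$. One of these values is negative.

**Dimensions $26\le n\le29$.** Take $N'=24$ for $n=26$, and $N'=N$ otherwise. Let $A$ be trace-free on $\mathbb R^{N'}$, with $|A|=1$. Consider $h=\varphi(\rho,t)A$, where $\varphi(\rho,0)=0$ and $\deg_\rho\varphi\le2$. We need two-sided bounds for $R$.

For the lower bound, use $\eta=q_Av(t)$ in (10), with $v=1+b_0t^2$. This gives
$$R(h)\ge R^\flat(h):=\frac{4\nu\big(\int D^{-\nu-1}\varphi v\big)^2}{\int D^{-\nu-1}v^2+\frac1{2\nu}\int D^{-\nu}v_t^2},$$
which is evaluated by (7). We take $b_0=17$ for $n=26$, and $b_0=0$ otherwise.

For the upper bound, put $\chi=\varphi/\tau$ and integrate (10) by parts in $t$:
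$$\int F_h\phi=-\frac c{2\nu}\int D^{-\nu}\big(\chi_t\,A:\nabla^2\eta+\chi\,A:\nabla^2\eta_t\big). \tag{14}$$
Work on the slices where only $x''$ varies. For $e\in\{\nu,\nu+1\}$, consider the map
$$f(\rho)\longmapsto D^{e+2}\partial_i\partial_j(D^{-e}fA_{ij})=4q_AD^{e+2}\partial_\rho^2(D^{-e}f)$$
from $L^2(D^{-e})$ to $L^2(D^{-e-2})$. Both this map and its adjoint preserve the degree in $\rho$. It is therefore diagonal in the bases of orthogonal polynomials. Multiplying leading coefficients gives the squared singular values
$$\sigma_l(e)^2=8(e-l)(e+1-l)\frac{(N'+2l)(N'+2l+2)}{N'(N'+2)} .$$
For $e=\nu+1$, the image polynomials are eigenfunctions of the $x''$-part of $\mathcal L$, with eigenvalues $\lambda_l=2n+2l(2n-N'-2-2l)$.

Apply Cauchy–Schwarz to the first term of (14) using this operator, and to the second using $\int D^{-n}\eta_t^2$. Since $2\sigma_l(\nu)^2/\sigma_0(\nu)^2<2.3$ for $l\le2$, we obtain
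$$R(h)\le R^\sharp(h):=\frac1\nu\int D^{-\nu-1}(D\chi_t)\,\mathcal T(D\chi_t)+2.3\int D^{-\nu}\chi^2 .$$
Here $\mathcal T$ may multiply the $l$-th orthogonal polynomial, $l\le3$, by any number at least
$$\frac{2n\,\sigma_l(\nu+1)^2}{\lambda_l\,\sigma_0(\nu+1)^2}.$$
For $n\ge27$ we take $\mathcal T=1$. For $n=26$ we take the multipliers $1,\ 0.56,\ 0.43,\ 0.43$.

Put $\mathsf m_i=\prod_{l<i}(\nu-2-2l)(N'+2l)$. Use the basis $\mathbf e_{a,i}=t^a\rho^iA/(a!\,\mathsf m_i)$, whose degrees are $d=a+2i$. With $j=i+i'$, the pairings of $\mathbf e_{a,i}$ and $\mathbf e_{b,i'}$ equal $\Gamma(\nu-d-d')\,\mathsf m_j/(\mathsf m_i\mathsf m_{i'})$ times
$$E_0:\qquad\mathsf B-\frac{\mathsf C}{\nu-2j}\Big(2-\frac{4ii'(N'-2)}{N'(N'+2j-2)}\Big),$$
$$R^\sharp:\qquad\frac{2(\nu-1)\,\omega_{ii'}}{\nu(\nu-3-2j)}\Big(\mathsf B-\frac{\mathsf C}{\nu-2j}\Big)+\frac{2.3\,\mathsf C}{(\nu-2j)(\nu-1-2j)} .$$
For $n\ge27$ we have $\omega_{ii'}=1$. For $n=26$ the slice moments are $s_i=\prod_{l<i}\frac{12+l}{12-l}$, and projection onto $1$ and $\rho-1$ gives
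$$\omega_{ii'}=0.43+\frac{0.57(s_i+s_{i+1})(s_{i'}+s_{i'+1})+0.715(s_{i+2}-s_i)(s_{i'+2}-s_{i'})}{s_j+2s_{j+1}+s_{j+2}} .$$

Now take
$$H=\Gamma(\nu-4)^{-1/2}\sum(\nu-7)^{d-2}\,y_{a,i}\,\mathbf e_{a,i},$$
where $(y_{2,0},\dots,y_{6,0};\,y_{2,1},y_{3,1},y_{4,1};\,y_{2,2})$ equals
$$(152,-74,24,-5,1;\,-139,44,-9;\,19)\quad\text{for }n=26,$$
$$(155,-74,25,-6,1;\,-137,40,-7;\,18)\quad\text{for }n=27,28,29.$$
Substitution gives Table 2. Its last column follows from (6) with $\kappa=4$.

**Table 2.**

| $n$ | $\mathcal Q_0(H)$ | $R^\sharp((\Theta+4)H)$ | $R^\flat((\Theta-4)H)$ | $\mathcal Q(H)$ |
|---|---|---|---|---|
| 26 | $<-45$ | $<3712$ | $>3455$ | $<-12$ |
| 27 | $<-418$ | $<5005$ | $>2895$ | $<-154$ |
| 28 | $<-726$ | $<4455$ | $>2770$ | $<-515$ |
| 29 | $<-994$ | $<4005$ | $>2655$ | $<-825$ |

This completes the proof. ∎

## 7. Proof of Theorem 2

Take $H$ from Proposition 6. By evenness, $\Phi(H)=(\Phi_0(H),0)$ with $\Phi_0(H)>0$.

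Consider the Jacobian of $\Phi$ at $H+s\,t^2A$ in the $n$ directions $t^2A$ and $t^2x_iA$. It is a polynomial in $s$. Its leading coefficient is the Jacobian at $t^2A$, which is diagonal and nonsingular because $E(t^2A)>0$.

After a small change of $H$, we may therefore assume that $\Phi$ is a local diffeomorphism at $H$ on the affine space $\mathcal H$ with these directions. All elements of $\mathcal H$ have the same degree-six part $H_6$. These properties persist when $H$ is multiplied by a positive constant. Put $K_n=n\int_\partial U^{p-1}Z_0>0$.

### Initial solutions

For $n\ge27$, let $u_*=|z|^{-\nu/2}v_c(z/|z|)$ be the stationary Fowler solution, and set $\beta=\frac12$. For $n=26$, set $u_*=0$ and $\beta=0$. Let $X$ be the space of functions on $\mathcal B_1^+$ with
$$\|\phi\|_X^2=\int|z|^{-2\beta}\big(|\nabla\phi|^2+|z|^{-2}\phi^2\big)<\infty .$$
No condition is imposed on $\Sigma_1$. Let $Y$ be the dual of the corresponding space with weight $-\beta$ and zero values on $\Sigma_1$. By the trace inequality, $\phi\mapsto J_g'(u_*+\phi)$ is $C^1$ from $X$ to $Y$ for the metrics below, with uniformly continuous derivative.

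Call $(g,u)$ *admissible* if:

- $\log g$ is a smooth trace-free tensor with $\partial_t\log g=0$ at $t=0$, vanishing near $0$ when $n\ge27$;
- $u-u_*\in X$, $J_g'(u)=0$, and $u>0$ on $\overline{\mathcal B_{3/4}^+}\setminus\{0\}$;
- $J_g''(u):X\to Y$ is onto.

For $n\ge27$, the pair $(g_0,u_0)=(\delta,u_*)$ is admissible [L2, Lemma 3.2].

For $n=26$, multiply $H$ by a small constant and let $g_0=e^{H_6}$. The mixed problem with a small positive constant as datum on $\Sigma_1$ has a positive solution, by contraction. This solution is comparable to the datum and depends continuously on it. Choose the datum so that $K_nu_0(0)=\Phi_0(H)$. The linearization is coercive, so this pair is admissible.

### Inserting one bubble

**Lemma 7.** *Let $(g,u)$ be admissible, and let $z_0$ be a point of the $x_1$-axis with $0<|z_0|<\frac12$. If $n\ge27$, assume $g=\delta$ near $z_0$. If $n=26$, assume $g=e^{H_6}$ near $z_0$ and that $u(z_0)$ is sufficiently close to $u_0(0)$. Let $\chi$ be a radial cutoff with small support around $z_0$.*

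*Then for small $\varepsilon$ there are admissible pairs $(g_\varepsilon,u_\varepsilon)$ such that $g_\varepsilon=g$ outside $\operatorname{supp}\chi$, $g_\varepsilon\to g$ in $C^\infty$, and*
$$\|u_\varepsilon-u-\chi U_{\varepsilon,z_0}\|_X\to0 .$$

*Proof.* If $n\ge27$, first multiply $H$ by a constant so that $\Phi_0(H)=K_nu(z_0)$. Put $\mu=\varepsilon^{\nu/4}$. For $\tilde H\in\mathcal H$ near $H$, define
$$\log g_\varepsilon=(1-\chi)\log g+\chi\,\mu\,\tilde H\Big(\frac{z-z_0}\varepsilon\Big).$$
For $n\ge27$ we have $\mu\varepsilon^{-6}\to0$. For $n=26$ the degree-six terms agree, since $H_6$ is independent of $x_1$. In both cases $g_\varepsilon\to g$ smoothly.

The implicit function theorem gives solutions $\bar u\to u$ for the metrics $g_\varepsilon$. Apply Lemma 3 to the rescaling of $\log g_\varepsilon$, cut off just outside $\operatorname{supp}\chi$. It gives $W=U+\phi$ and $\mathbf c$. From now on we use the rescaled coordinates, so that $\bar u=\mu^2(u(z_0)+o(1))$ on bounded sets and $\bar u=O(\mu^2)$ on $\operatorname{supp}\chi$. Put $\tilde u=\bar u+\chi W$.

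*The error.* We claim that $J'_{g_\varepsilon}(\tilde u)-\mathbf c\cdot\ell=o(\mu)$ in $Y$. The cutoff errors are $O(\varepsilon^{\nu/2})+o(\mu)$, because $\phi/\mu$ converges strongly. On $\operatorname{supp}\chi$, the nonlinear interaction is bounded by
$$C(U\bar u)^{p/2}+C|\phi|\,\bar u^{p-1}.$$
In $L^{(p+1)/p}$, the first term is $O(\mu^p|\log\varepsilon|)$. The second is $o(\mu)$, since $\bar u^{p-1}$ is bounded in $L^{n-1}$ and tends to zero uniformly.

*A right inverse.* Choose logarithmic cutoffs with $\theta_1^2+\theta_2^2=1$ and $\|\nabla\theta_i\|_{L^n}\to0$. In the original coordinates, let $\theta_1=1$ for $|z-z_0|<\varepsilon^{1/2}$ and $\theta_1=0$ for $|z-z_0|>\varepsilon^{1/4}$.

Let $P_1$ be a right inverse of $Q$ modulo $\operatorname{span}\ell$, and $P_2$ a right inverse of $J_g''(u)$. In $L^{p+1}$ of the boundary, $\tilde u-U\to0$ on $\operatorname{supp}\theta_1$ and $\tilde u-u\to0$ on $\operatorname{supp}\theta_2$. The commutators with $\theta_i$ have norm $O(\|\nabla\theta_i\|_{L^n})$. So $\sum\theta_iP_i\theta_i$ is a uniformly bounded right inverse of $J''_{g_\varepsilon}(\tilde u)$ modulo $\operatorname{span}\ell$, up to an error $o(1)$.

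The contraction principle now gives $u_\varepsilon=\tilde u+\phi'$, depending continuously on $\tilde H$, with
$$\|\phi'\|_X=o(\mu),\qquad J'_{g_\varepsilon}(u_\varepsilon)=\mathbf c'\cdot\ell .$$

*The multipliers.* Put $V=u_\varepsilon-\bar u$. Test with $\chi Z_\alpha$ and subtract the equation for $\bar u$:
$$c'_\alpha=J'_{g_\varepsilon}(V)[\chi Z_\alpha]-n\int_\partial\int_0^1\big((V+s\bar u)_+^{p-1}-(s\bar u)^{p-1}\big)\,ds\ \bar u\,\chi Z_\alpha .$$
Extend $V$ from $\operatorname{supp}\chi$ to the half-space so that $(V-U)/\mu\to\psi_{\tilde H}$. Replacing $\chi Z_\alpha$ by $Z_\alpha$ costs $O(\mu\varepsilon^{\nu/2})$. By Lemma 3, the first term is $\mu^2\Phi_\alpha(\tilde H)+o(\mu^2)$.

In the second term, the inner integrand is bounded by $U^{p-1}+|V-\chi U|^{p-1}$. The latter summand contributes $O(\mu^{p+1}|\log\varepsilon|)$. Dominated convergence therefore gives
$$\mathbf c'/\mu^2\longrightarrow\Phi(\tilde H)-(K_nu(z_0),0),$$
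uniformly for $\tilde H$ near $H$. By Brouwer's theorem, some $\tilde H$ gives $\mathbf c'=0$.

*Admissibility.* The range of $J''_{g_\varepsilon}(u_\varepsilon)$ has finite codimension. A function annihilating it solves the linearized equation with zero Cauchy data on $\Sigma_1$, so it vanishes by unique continuation. Hence the operator is onto.

By (F6), applied on dyadic annuli near $0$ when $n\ge27$, we have $u_\varepsilon/u\to1$ uniformly on $\overline{\mathcal B^+_{3/4}}$ away from $z_0$. The minimum principle gives positivity near $z_0$. ∎

### Passing to the limit

Apply Lemma 7 successively at points $z_j\to0$, using cutoffs $\chi_j$ with disjoint supports contained in $\{|z-z_j|<|z_j|/4\}$. Choose each $\varepsilon_j$ so small that
$$\|\log g_j-\log g_{j-1}\|_{C^j}\le2^{-j},\qquad\max_{\operatorname{supp}\chi_j}u_j\ge j\,|z_j|^{-\nu/2},$$
and
$$|u_j/u_{j-1}-1|\le\eta\,2^{-j}\quad\text{on }\overline{\mathcal B^+_{3/4}}\setminus\operatorname{supp}\chi_j .$$
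Here $\eta>0$ is small and fixed. For $n=26$, take all $z_j$ near $0$. The last condition then keeps $u_j(z_{j+1})$ close to $u_0(0)$, so the induction continues.

The metrics converge smoothly, and the limit has totally geodesic boundary. Away from $0$, the solutions converge locally uniformly to a positive solution $u$. Since $u\ge u_j/2$ on $\operatorname{supp}\chi_j$, estimate (2) fails.

For $n\ge27$ we also have $u\ge u_*/2$ on the $t$-axis. Then (3) gives $u\ge c_0|z|^{-\nu/2}$ near $0$, so the conformal metric is complete. Rescaling $\mathcal B^+_{3/4}$ to $\mathcal B^+_1$ finishes the proof. ∎
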